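# Multiparticle satellite and multiparticle thresholds in a dilute Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the multiparticle continuum of a uniform three-dimensional Bose gas at leading order in the gas parameter. At every temperature $0<T<T_c$ and every momentum transfer of thermal order, the density response of a sufficiently dilute gas is bimodal. Its line shape is obtained analytically. It has a dip $4gn_0$ below the Bogoliubov peak and a satellite about $4gn_0\ln(T/gn_0)$ below it, where $gn_0$ is the condensate mean-field energy. The single-particle spectral function has neither feature. In the long-wavelength limit the density response has no satellite at any temperature, in contrast to random-phase results. At $T=0$ we obtain the onset of the $j$-quasiparticle continuum in closed form for every $j$ and every momentum. The single-particle excitation supplies exactly $1/j$ of the threshold amplitude.

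---

A Bose–Einstein condensate (BEC) ties together two spectra that are independent in a normal fluid. A density probe can lift an atom out of the condensate, so the single-particle Green's function is part of the density response [1,2]. Both functions also have a multiparticle continuum. In superfluid helium this continuum is strongly structured by pairs of rotons [2,3]. In atomic gases, whose Bogoliubov branch has been measured by Bragg spectroscopy [4], there are usually no rotons, and the continuum is commonly regarded as a featureless background.

Watabe [5] challenged this view. Using a screened interaction at the gas parameter $an^{1/3}=10^{-2}$, he found numerically a second peak in both spectra, at low momenta and for $T\lesssim0.8T_c$. Satellites also appear in a second random-phase scheme [6], where he notes that satisfying the known infrared identities does not rule out a dependence on the approximation. Controlled calculations have mostly concerned the position and width of the main line [7–10]. At large momentum, the impulse approximation gives a symmetric background with no second maximum, and the operator product expansion describes the distant wings [11,12]. The question is therefore whether the complete leading-order response of a gas without rotons can be bimodal, and where.

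In this paper we show that it can, at all temperatures below $T_c$, and we give the line shape explicitly. The satellite occurs at thermal momenta and is caused by interference. We also show that no satellite exists in the long-wavelength limit, and we extend the calculation at $T=0$ from two quasiparticles to any number. All results are leading terms of the weak-coupling expansion. Diagrams are ordered by the usual power counting, and convergence of the series is not claimed. The derivations are in the Appendix.

We start from

$$
H=\sum_{\mathbf k}(\epsilon_k-\mu)a^\dagger_{\mathbf k}a_{\mathbf k}+\frac U2\sum_{\mathbf k,\mathbf k',\mathbf p}a^\dagger_{\mathbf k+\mathbf p}a^\dagger_{\mathbf k'-\mathbf p}a_{\mathbf k'}a_{\mathbf k},\tag{1}
$$

with $U$ eliminated in favor of $g=4\pi a/m>0$. The condensate, thermal and total densities are $n_0$, $\tilde n$ and $n$. We set $\hbar=k_B=m=gn_0=1$ and take unit volume, so that $n_0=1/g$ and the sound speed is one. The Bogoliubov quantities at momentum $k$ are

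$$
\epsilon=\frac{k^2}2,\quad w=1+\epsilon,\quad E=\sqrt{w^2-1},\quad s=\sqrt{\frac{\epsilon}{E}},\quad u,v=\frac{s\pm s^{-1}}2,\tag{2}
$$

and $f(E)=1/(e^{E/T}-1)$. For $\omega>0$ we study $W=-\mathrm{Im}\chi(q,\omega)/\pi$ and $A=-\mathrm{Im}G_{11}(q,\omega)/\pi$. The dynamic structure factor is $W/(1-e^{-\omega/T})$. As in Refs. [1,5], the density response splits into one-particle irreducible (1PI) and reducible (1PR) parts, $\chi=\chi^{\rm 1PI}+\Upsilon^\dagger G\Upsilon$, where $\Upsilon$ is the density vertex.

Away from the main line, the probe either creates two quasiparticles $(+)$ or scatters a thermal one $(-)$. With $\mathbf q=\mathbf k_1\pm\mathbf k_2$ and $\omega=E_1\pm E_2$, the one-loop weight is

$$
W=\frac1{4\pi^2q}\sum_\pm\int d\epsilon_2\,\frac{E_1}{w_1}N_\pm F_\pm^2,\qquad N_+=1+f_1+f_2,\quad N_-=f_2-f_1 .\tag{3}
$$

The integral is restricted by $E_1\ge E_2$ and $|q-k_2|\le k_1\le q+k_2$. The amplitude has two equivalent forms,

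$$
F_\pm=P_\pm+\frac{2\epsilon_q(P_\pm+s_1s_2)+\omega Q_\pm}{\omega^2-E_q^2}\tag{4}
$$

$$
\phantom{F_\pm}=\frac{q^2s_1s_2\mp(\mathbf q\cdot\mathbf k_1)(\mathbf q\cdot\mathbf k_2)P_\pm}{\omega^2-E_q^2},\tag{5}
$$

where $P_\pm=[s_1s_2\mp(s_1s_2)^{-1}]/2$ and $Q_\pm=s_2/s_1\pm s_1/s_2$. The first term of Eq. (4) is the direct amplitude, and the second passes through the single-particle excitation. These are the familiar Beliaev and Landau processes [7–9], taken off the mass shell.

Our main result concerns the dilute limit $\alpha\equiv an^{1/3}\to0$ at fixed $T/T_c\in(0,1)$ and fixed $b\equiv\epsilon_q/T>0$. In our units $T\propto1/\alpha$ then grows. Define

$$
y=E_q-\omega,\qquad L=\ln\!\left[\frac T2\,(1-e^{-b})\right].
$$

For $1\le|y|\le L^2$ we find

$$
W=\frac{T}{4\pi^2q}\,[B(y)+o(1)],\qquad
B(y)=L+\ln\frac{2q}{|y|}-\frac{4L}{y}+\frac{8L+2b+K}{y^2},\tag{6}
$$

$$
n_0A=\frac{T}{4\pi^2q}\,\frac{8L+2b+K}{y^2}\,[1+o(1)].\tag{7}
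$$

The neglected terms are of order $\alpha^{1/2}$ times powers of $L$. The constant $K$ comes from collisions with the thermal cloud. This two-loop process must be kept because $\tilde n/n_0$ is not small. It is given by Eq. (A8), is independent of $\alpha$, and obeys

$$
0<K<33\,\frac{\tilde n}{n_0}\,\frac{\sinh(b/2)}{\sqrt b}.\tag{8}
$$

Bimodality follows from Eq. (6). The stationary points of $B$ solve $y^2-4Ly+16L+4b+2K=0$, so

$$
y_{\rm dip},\;y_{\rm sat}=2L\mp2\sqrt{L^2-4L-b-K/2}.\tag{9}
$$

They are real and positive once $L^2-4L>b+K/2$ with $L>0$, which always holds in a sufficiently dilute gas.

The error term cannot remove these extrema. Since $\ln q=L/2+O(1)$, as $\alpha\to0$ we have, locally uniformly,

$$
\frac{B(y)}L\to\frac32-\frac4y+\frac8{y^2},\qquad B(4L\xi)-L-\ln\frac q{2L}\to-\ln\xi-\frac1\xi .
$$

The first limit has a strict minimum at $y=4$, and the second a strict maximum at $\xi=1$. Hence $W$ has a dip and a satellite below the main line. In ordinary units their positions are

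$$
E_q-\omega_{\rm dip}\simeq4gn_0,\qquad E_q-\omega_{\rm sat}\simeq4gn_0\ln(T/gn_0).\tag{10}
$$

The ratio of the satellite height to the dip height tends to $3/2$. The main line has the much smaller full width $gT(8L+2b+K)/(2\pi q)=O(\alpha L)$. By Eq. (7), the single-particle spectrum in the same window is only the Lorentzian wing of that line.

The mechanism is a Fano interference [13]. The first two terms of $B$ are the 1PI part, which is the recoil spectrum of the thermal cloud. The term $-4L/y$ is the cross term between the direct and single-particle amplitudes. Below the main line it removes weight from the top of the thermal recoil peak, whose remainder becomes the satellite. Random-phase theories with a Hartree–Fock thermal cloud [14] contain the interference factor $(1-2/y)^2$ of the scattering channel. They omit pair creation, which contributes with the same logarithm $L$, fills the zero, and moves the minimum from $y=2$ to $y=4$.

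The phonon regime behaves differently. At fixed $T>0$, let $q\to0$ with $x=\omega/q\ne1$ fixed. The weak-coupling limit is taken first, so the response is collisionless. Equation (3) tends to

$$
W_0(x)=\frac{x}{4\pi^2}\int_{w_x}^\infty dw\,\frac{E\,h(E)}{w^3}\left(\frac{x^2+\kappa}{x^2-1}\right)^2,\tag{11}
$$

where $\kappa=w/(w+1)$ and $h=-E^2f'(E)$. The lower limit is $w_x=1$ for $x<1$, and solves $2w_x^2/(w_x+1)=x^2$ for $x>1$. We prove that $W_0$ increases strictly for $0<x<1$ and decreases strictly for $x>1$, at every temperature. The long-wavelength response therefore has a single peak.

This differs from Ref. [5], and Eqs. (4) and (5) suggest why. The screened interaction used there is built from the bubble obtained by replacing $F_\pm$ with $P_\pm$ in Eq. (3). For a soft partner, $P_\pm^2\propto1/k_2$ and $N_\pm\simeq T/k_2$, so the imaginary part of this bubble diverges as $T\ln(1/|\omega-E_q|)$. The condensate self-energy, to which Ref. [5] traces its satellite, inherits a singularity at the Bogoliubov frequency. In the complete amplitude the term $\omega Q_\pm$ cancels the soft divergence, and the numerator of Eq. (5) vanishes as $\sqrt{k_2}$. We have not recomputed the finite-$q$ curves of Ref. [5], but this singularity is a likely source of their low-momentum satellite.

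At $T=0$ the calculation extends to any number of quasiparticles. Because $E$ is convex, a state of $j$ quasiparticles with total momentum $q$ has energy at least $\omega_j=jE(q/j)$. These thresholds decrease from $\omega_1=E_q$ to the sound line $\omega=q$. For $j\ge2$ and $\omega_j<\omega<\omega_{j-1}$, the leading term of $W$ is of order $g^{j-2}$. Its onset is

$$
W=n_0\frac{\epsilon}{E}\,\frac{j!\sqrt j}{\Gamma\!\left(\frac{3j-3}2\right)}\left[\frac{g}{4(2\pi)^{3/2}\,\epsilon\,w\sqrt{E''}}\right]^{j-1}(\omega-\omega_j)^{(3j-5)/2}\,[1+O(\omega-\omega_j)].\tag{12}
$$

Here $\epsilon$, $w$, $E$ and $E''=k^4(w+2)/(4E^3)$ are evaluated at $k=q/j$. At each threshold the two spectra have the ratio

$$
\frac AW\to\frac{w+E}{n_0q^2}.\tag{13}
$$

For $j\to\infty$ this becomes $1/(n_0q^2)$, the Gavoret–Nozières ratio of the phonon residues [1], but now at arbitrary $q$.

The path through the single-particle excitation supplies exactly $1/j$ of the threshold amplitude. The 1PR part thus carries the fraction $(2j-1)/j^2$ of the weight. The proposal of Ref. [5], that multiparticle weight reaches the density response through the single-particle excitation, accounts for three quarters of the weight at the pair threshold and for less at each further one. Multiphonon thresholds and the sound edge were studied earlier by Pitaevskii and Levinson and by Iordanskii and Pitaevskii [15]. The exponent in Eq. (12) is ordinary phase space. To our knowledge, the coefficient for arbitrary $j$ and $q$ is new.

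Three known results check these formulas. The term $2b$ in the line width gives Beliaev's rate $8\pi a^2n_0q$ [7]. The term $-\ln|y|$ in Eq. (6) has the coefficient required by the impulse approximation [12]. For $T\gg1$ and $x\to1$, Eq. (11) contains

$$
\int_1^\infty dw\,\frac{E(1+\kappa)^2}{w^3}=\frac{3\pi}4,
$$

which gives the Szépfalusy–Kondor half width $3\pi aTq/8$ [8].

Equation (6) can be tested by Bragg spectroscopy in a box trap [4], although resolving the satellite is demanding. The condition $L>4$ requires both $T$ and $\epsilon_q$ to exceed about $110\,gn_0$. For $\alpha=10^{-4}$, $T=T_c/2$ and $b=1$, one has $L\simeq6.5$ and $K<9.5$. Equation (9) then places the dip near $6gn_0$ and the satellite near $20gn_0$ below the main line, with a contrast of only a few percent. For $\alpha=10^{-2}$ at the same $T/T_c$, it gives no second maximum. The asymmetry $B(-y)-B(y)=8L/y$ does not require $L>4$ and is the more accessible signature.

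In summary, the density response of a dilute BEC without rotons is bimodal at every temperature below $T_c$, at thermal momenta and for a sufficiently small gas parameter. Its line shape is Eq. (6). The satellite is absent from the single-particle spectrum and from the long-wavelength limit. At $T=0$, the onset of every multiparticle continuum in both spectra is given by Eqs. (12) and (13).

## Appendix

We first derive the amplitudes. Write the field and its conjugate as $\sqrt{n_0}(1+\phi)$ and $\sqrt{n_0}(1+\bar\phi)$. The density is $n_0(1+R)$ with $R=\phi+\bar\phi+\bar\phi\phi$. At tree level the equations of motion are

$$
\left(i\partial_t+\tfrac12\nabla^2\right)\phi=R(1+\phi),\qquad\left(-i\partial_t+\tfrac12\nabla^2\right)\bar\phi=R(1+\bar\phi).\tag{A1}
$$

At first order, a quasiparticle annihilation operator multiplies $(\phi,\bar\phi)=n_0^{-1/2}(u,v)e^{i(\mathbf k\cdot\mathbf r-Et)}$. A creation operator multiplies $n_0^{-1/2}(v,u)$ with the opposite phase.

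Let $\phi_2/n_0$, $\bar\phi_2/n_0$ and $F/n_0$ be the coefficients of two annihilation operators in $\phi$, $\bar\phi$ and $R$. Equation (A1) gives

$$
(\omega-\epsilon_q)\phi_2=F+J,\qquad-(\omega+\epsilon_q)\bar\phi_2=F+\bar J,\qquad F=\phi_2+\bar\phi_2+P,\tag{A2}
$$

with $P=u_1v_2+v_1u_2$, $J=s_1u_2+s_2u_1$ and $\bar J=s_1v_2+s_2v_1$. The scattering channel follows by exchanging $u_2$ and $v_2$. In both channels $J+\bar J=2s_1s_2$ and $J-\bar J=Q_\pm$. Eliminating $\phi_2$ and $\bar\phi_2$ yields Eq. (4).

Equation (5) follows from the two identities

$$
\pm(\mathbf q\cdot\mathbf k_1)(\mathbf q\cdot\mathbf k_2)=\epsilon_q^2-(\epsilon_1-\epsilon_2)^2,\qquad\omega Q_\pm=-[\omega^2-(\epsilon_1-\epsilon_2)^2]P_\pm .
$$

The first is momentum conservation. For the second, put $E_i=\sinh\vartheta_i$, so that $s_i^2=\tanh(\vartheta_i/2)$, and let $\sigma,\tau=(\vartheta_1\pm\vartheta_2)/2$. In the $+$ channel,

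$$
\frac{Q_+}{P_+}=-\frac{2\sinh\sigma}{\cosh\tau},\qquad\omega=2\sinh\sigma\cosh\tau,\qquad\epsilon_1-\epsilon_2=2\sinh\sigma\sinh\tau .
$$

Both sides of the identity equal $-4P_+\sinh^2\sigma$. The $-$ channel is obtained by exchanging $\sigma$ and $\tau$.

At order $g^0$, the density commutator contains the product of two second-order terms, and products of a first-order with a third-order term. The latter have weight only at $\omega=\pm E_q$. The thermal average of the former, with $d^3k/(2\pi)^3=d\epsilon_1d\epsilon_2/(4\pi^2q)$, is Eq. (3). Replacing $F$ by $\phi_2$ gives $n_0A$.

We next evaluate Eq. (3) for $T\to\infty$ at fixed $b$, with $1\le|y|\le L^2$. The index 2 is dropped. Since $E_1\ge\omega/2$, we have $s_1,u_1=1+O(1/T)$, $v_1=O(1/T)$ and $E_1/w_1=1+O(T^{-2})$. Also

$$
\frac{2\epsilon_q}{\omega^2-E_q^2}=-\frac1y+O(1/T),\qquad\frac{\omega}{\omega^2-E_q^2}=-\frac1{2y}+O(1/T).
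$$

Using $|v|,s\le u$ and $1/s\le2u$, Eqs. (4) and (A2) give, uniformly in $k$,

$$
F_+=v-\frac{2s}y,\qquad F_-=u-\frac{2s}y,\qquad\phi_2=-\frac{2s}y,\tag{A3}
$$

each with error $O(u/T)$. Because $\int d\epsilon\,N_\pm u^2=O(TL)$, this error changes the integrals in Eq. (3) by $O(L)$.

By convexity of $E$, only one side of the triangle inequality restricts $k$. For $y>0$ it is $E(|q-k|)\pm E(k)\le\omega$. For $y<0$ it is $E(q+k)\pm E(k)\ge\omega$. In the $+$ channel a second limit near $k=q$ lies outside the range $E\le\omega/2$. Expanding at small $k$, all four conditions become $E\ge(|y|/q)[1+O(1/q)]$.

Split the integral at $E=\Lambda=\sqrt T$. All errors in the next two equations are $O(\sqrt T)$. Below $\Lambda$, $N_\pm=T/E+O(1)$ and

$$
F_+^2+F_-^2=u^2+v^2+\left(\frac8{y^2}-\frac4y\right)s^2 .
$$

Since $(u^2+v^2)\,d\epsilon=dE$ and $s^2/E=1/(\epsilon+2)$, this region contributes

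$$
T\ln\frac{\Lambda q}{|y|}+\left(\frac8{y^2}-\frac4y\right)T\ln\frac\Lambda2 .\tag{A4}
$$

Above $\Lambda$ we may set $u=s=1$, $v=0$ and $d\epsilon=dE$, with relative error $O(1/E)$. With $\ell=\ln[T(1-e^{-b})/\Lambda]$, the Bose integrals are

$$
\int_\Lambda^\infty N_-\,dE=T\ell,\qquad\int_\Lambda^{\omega/2}N_+\,dE=T\left(\ell+\frac b2\right).\tag{A5}
$$

They are multiplied by $(1-2/y)^2$ and $4/y^2$, respectively. We add Eq. (A4) and use $\ell+\ln(\Lambda/2)=L$. The result is Eq. (6) without $K$, with error $O(T^{-1/2})$ in the bracket. The same integrals with $\phi_2^2$ give Eq. (7) without $K$; there the error is a fraction $O(L^3/\sqrt T)$ of the result.

Higher loops are ordered as follows. Here $g\propto\alpha^{3/2}$ and $T\propto\alpha^{-1}$. An extra loop with momenta $k\lesssim1$ costs $gT\propto\alpha^{1/2}$, the usual finite-temperature expansion parameter [9]. An extra loop with thermal momenta brings a vertex $g$, a phase volume $T^{3/2}$ and an energy denominator $1/T$, so it costs $gT^{1/2}\propto\alpha$.

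The exception is a thermal line that replaces a pair of condensate lines without changing the size of any denominator. It costs only $\tilde n/n_0$. To find such terms, note that $W$ consists of $\mathrm{Im}\chi^{\rm 1PI}$, a cross term proportional to $\mathrm{Im}\Upsilon/y$, and a term proportional to $n_0\,\mathrm{Im}\Sigma/y^2$, where $\Sigma$ is the self-energy. There are three possible replacements:

- In the first-order self-energy, the replacement gives the constant Hartree–Fock shift $2g\tilde n$, which is absorbed in $\mu$.
- In the vertices $\Upsilon$, it destroys the resonance and changes a denominator $y$ into one of order $T$, so it is negligible.
- In the second-order self-energy, it gives the collision term, which must be kept.

The collision term adds $n_0\gamma_{\rm coll}/(2\pi y^2)$ to both $W$ and $n_0A$, where

$$
\gamma_{\rm coll}=4\pi g^2\int\frac{d^3k_2\,d^3k_3}{(2\pi)^6}\,\delta(\epsilon_q+\epsilon_2-\epsilon_3-\epsilon_4)\,\big[f_2(1+f_3)(1+f_4)-(1+f_2)f_3f_4\big]\tag{A6}
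$$

and $\mathbf k_4=\mathbf q+\mathbf k_2-\mathbf k_3$. The integral is infrared convergent, as shown below, so free-particle energies suffice.

The standard angular integration for isotropic distributions [16] replaces the measure and delta function in Eq. (A6) by

$$
\frac{1}{8\pi^4q}\,d\epsilon_3\,d\epsilon_4\,\min(q,k_2,k_3,k_4).\tag{A7}
$$

Let $e_i=\epsilon_i/T$ and $e_2=e_3+e_4-b>0$, and use $\tilde n=\zeta(3/2)(T/2\pi)^{3/2}$. Then $K=2\pi qn_0\gamma_{\rm coll}/T$ is

$$
K=\frac{4}{\sqrt\pi\,\zeta(3/2)}\,\frac{\tilde n}{n_0}\int de_3\,de_4\,\frac{\sqrt{\min(b,e_2,e_3,e_4)}\,\sinh(b/2)}{4\sinh(e_2/2)\sinh(e_3/2)\sinh(e_4/2)}.\tag{A8}
$$

Since $\sinh(e/2)\ge e/2$, the integral is at most $2b^{-1/2}\sinh(b/2)$ times the value of $\int de_3de_4\,\sqrt{\min}/(e_2e_3e_4)$ at $b=1$. The regions in which both, one or neither of $e_3,e_4$ exceed 1 contribute

$$
\int_1^\infty\frac{\ln e\;de}{e(e-1)}+2\int_0^1\frac{\ln(1/e)\,de}{\sqrt e\,(1-e)}+2\int_0^1\frac{\ln(1/e)\,de}{\sqrt e\,(1+e)}=\frac{\pi^2}6+\pi^2+8G_{\rm C}<18.9,
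$$

where $G_{\rm C}$ is Catalan's constant. This proves Eq. (8) and completes Eqs. (6) and (7).

We turn to the long-wavelength limit. The relations $s_i^2\le E_i/2$, $|P_\pm|\le1/(s_1s_2)$ and $k_i/s_i=\sqrt{2E_i}$ bound the numerator of Eq. (5) by $\frac52q^2\sqrt{E_1E_2}$. Moreover,

$$
N_\pm=\frac{\sinh(\omega/2T)}{2\sinh(E_1/2T)\sinh(E_2/2T)} .
$$

At fixed $x\neq1$, the integrand of Eq. (3), including the factor $1/q$, is therefore bounded by a constant times $E_2/\sinh(E_2/2T)$. Dominated convergence applies.

The range of the $+$ channel shrinks to a point. In the $-$ channel, $N_-\simeq-\omega f'(E)$, $P_-\to w/E$ and $\mathbf q\cdot\mathbf k\simeq\omega E/w$, so

$$
F_-\to\frac Ew\,\frac{x^2+\kappa}{x^2-1}.
$$

The triangle inequality requires the group velocity $[2w^2/(w+1)]^{1/2}$ to exceed $x$. This gives Eq. (11).

For $x<1$ the lower limit is fixed and each $x$-dependent factor in Eq. (11) increases. For $x>1$, denote the integrand by $I(w)$ and the average with weight $I$ by $\langle\cdot\rangle$. Then

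$$
\frac{d\ln W_0}{d\ln x}=1-\left\langle\frac{4x^2(1+\kappa)}{(x^2+\kappa)(x^2-1)}\right\rangle-\frac{x\,w_x'\,I(w_x)}{\int_{w_x}^\infty I\,dw}.\tag{A9}
$$

Both subtracted terms are positive. Since $\kappa\ge1/2$, the first is at least $6x^2/[(x^2+\frac12)(x^2-1)]$, which exceeds 1 for $1<x^2\le6$.

For $x^2\ge6$ we have $w_x\ge3$. At the lower limit, therefore, $\kappa\ge3/4$, $E/w\ge\sqrt8/3$ and $xw_x'/w_x=2/(2-\kappa)\ge8/5$. The function $h=E^2/[4T\sinh^2(E/2T)]$ is decreasing, so

$$
\int_{w_x}^\infty I\,dw\le\frac{h(E(w_x))}{w_x}\left(\frac{x^2+1}{x^2-1}\right)^2 .
$$

The second subtracted term is then at least $\frac85\cdot\frac{\sqrt8}3\cdot(\frac{27}{28})^2>1$. Thus Eq. (A9) is negative for all $x>1$.

Finally, we derive the thresholds at $T=0$. The tree amplitude for $j$ quasiparticles is the multilinear term in the iterative solution of Eq. (A1), started from one plane wave for each quasiparticle. For equal momenta it is $j!$ times the coefficient of $z^j$ in the solution started from a single wave of amplitude $z$. This generating-function method is due to Brown [17].

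The iteration divides by $\omega_I^2-E(K_I)^2$, where $\omega_I$ and $K_I$ are the energy and momentum of a subset $I$ of at least two quasiparticles. If such a denominator vanished, convexity would give $\omega\ge\omega_{j-|I|+1}\ge\omega_{j-1}$. A vanishing momentum $k_i$ would also require $\omega\ge\omega_{j-1}$. For $\omega_j\le\omega<\omega_{j-1}$ the amplitude is therefore smooth and the iteration is unique. In this window, fewer than $j$ quasiparticles are forbidden, and more than $j$ are of higher order in $g$.

At threshold all momenta equal $\mathbf k=\mathbf q/j$. The required solution is the dark soliton [18] continued to imaginary width:

$$
\phi=(\epsilon+E)Z,\qquad\bar\phi=(\epsilon-E)Z,\qquad Z=\frac\eta{1+\eta},\qquad\eta=\frac{z\,e^{i(\mathbf k\cdot\mathbf r-Et)}}{\sqrt{4n_0\epsilon E}}.\tag{A10}
$$

Its linear term is $n_0^{-1/2}(u,v)$ times the plane wave, as required. Since $E^2-\epsilon^2=2\epsilon$, we have $R=2\epsilon Z(1-Z)$. With $D=\eta\partial_\eta$ and $DZ=Z(1-Z)$,

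$$
(ED-\epsilon D^2)\phi=(\epsilon+E)Z(1-Z)(E-\epsilon+2\epsilon Z)=R(1+\phi).
$$

This is the first of Eqs. (A1). The second follows from $E\to-E$.

The coefficient of $\eta^j$ is $(-1)^{j-1}$ in $Z$ and $(-1)^{j-1}j$ in $Z(1-Z)$. The threshold amplitudes of the density and the field are thus

$$
F_j=(-1)^{j-1}\frac{2j\,j!\,n_0\epsilon}{(4n_0\epsilon E)^{j/2}},\qquad\Phi_j=(-1)^{j-1}\frac{j!\sqrt{n_0}\,(\epsilon+E)}{(4n_0\epsilon E)^{j/2}}.\tag{A11}
$$

The linear part of the density, $n_0(\phi+\bar\phi)=2n_0\epsilon Z$, contributes $F_j/j$. The ratio $\Phi_j^2/F_j^2$, with $(\epsilon+E)^2=2\epsilon(w+E)$, is Eq. (13).

For the phase space, put $\mathbf k_i=\mathbf k+\mathbf p_i$ with $\sum_i\mathbf p_i=0$. To second order,

$$
\sum_iE(k_i)=\omega_j+\frac12\sum_i\left(E''p_{i\parallel}^2+\frac wE\,p_{i\perp}^2\right).
$$

The measure $\prod_{i<j}d^3p_i$ is $j^{-3/2}$ times the Euclidean measure on this $3(j-1)$-dimensional space. Integrating over the energy shell gives

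$$
\int\prod_{i<j}\frac{d^3p_i}{(2\pi)^3}\,\delta\Big(\omega-\sum_iE(k_i)\Big)\simeq\frac{(\omega-\omega_j)^{(3j-5)/2}}{j^{3/2}\,\Gamma\!\left(\frac{3j-3}2\right)}\left[\frac{E}{(2\pi)^{3/2}w\sqrt{E''}}\right]^{j-1}.
$$

Corrections that are odd in the $\mathbf p_i$ integrate to zero, so the relative error is $O(\omega-\omega_j)$. Multiplication by $F_j^2/j!$ yields Eq. (12).
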